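\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Many nodal solutions without symmetry]{Many nodal solutions for bistable Dirichlet problems without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of solutions of
\[
-\Delta u=\lambda f(u) \text{ in } \Omega,\qquad u=0 \text{ on } \partial\Omega,
\]
where $\Omega\subset\R^N$, $N\ge2$, is any bounded $C^2$--domain and $f$ is a $C^1$ bistable nonlinearity with zeros $a<0<b$. For odd $f$, it is classical that this number tends to infinity with $\lambda$. We prove that the same holds for every unbalanced $f$, that is, whenever $\int_a^bf\neq0$. More precisely, for all large $\lambda$ there are at least $\theta\lambda^{N/2}(\log\lambda)^{-N}$ nodal solutions, with $\theta>0$. Up to the logarithm, this is the order given by Lusternik--Schnirelmann theory in the odd case. We also determine the energies of these solutions up to an arbitrary power of $1/\lambda$. No uniqueness or nondegeneracy is required of the limit problem.
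\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the number of solutions of
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u=\lambda f(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega$ is a bounded $C^2$--domain in $\R^N$, $N\ge2$, and $\lambda$ is large. We have in mind \emph{bistable} nonlinearities: $f\in C^1(\R)$ has simple zeros $a<0<b$, and $sf(s)>0$ for $s\in(a,b)\setminus\{0\}$. Model cases are the Allen--Cahn--Nagumo cubic $f(s)=s(s-a)(b-s)$ and $f(s)=s-\alpha(s^+)^p+\beta(s^-)^p$, with $\alpha,\beta>0$ and $p>1$. The energy associated with \eqref{eq:main} is
\[
I_\lambda(u)=\frac12\int_\Omega|\nabla u|^2-\lambda\int_\Omega F(u),\qquad F(t):=\int_0^tf(s)\,ds.
\]

Suppose for a moment that $f'(0)>0$, and let $n(\lambda)$ be the number of Dirichlet eigenvalues of $-\Delta$ below $\lambda f'(0)$. By Weyl's law, $n(\lambda)$ has order $\lambda^{N/2}$. If $f$ is odd, then \eqref{eq:main} has at least $n(\lambda)$ pairs of nontrivial solutions; see \cite{Clark} and \cite[Chapter 9]{Rabinowitz}. On an interval one finds $2n(\lambda)$ solutions whether or not $f$ is odd, as in the work of Chafee and Infante \cite{ChafeeInfante}. For $N\ge2$ and non-odd $f$ the picture is much less complete. The results of Ambrosetti and Mancini \cite{AmbrosettiMancini}, Struwe \cite{Struwe}, Hofer \cite{Hofer}, and Ambrosetti and Lupo \cite{AmbrosettiLupo} provide three or four nontrivial solutions beyond the second eigenvalue. As far as we know, no lower bound that grows with $\lambda$ has been obtained for general $f$ and $\Omega$. This leaves the question of whether the number of solutions tends to infinity in the absence of symmetry.

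We give a positive answer for every domain and every bistable $f$ with $F(a)\ne F(b)$. In Corollary \ref{cor:bistable} we show that, for all large $\lambda$, problem \eqref{eq:main} has at least
\[
\theta\,\frac{\lambda^{N/2}}{(\log\lambda)^N}
\]
nodal (i.e.\ sign changing) solutions, where $\theta>0$ depends only on $f$ and $\Omega$. They are distinguished by their energies. Say that $F(a)<F(b)$, and let $m_\lambda$ be the minimum of $I_\lambda$ among functions with values in $[a,0]$. Theorem \ref{thm:main} states that for each positive integer $k$ up to the above bound there is a nodal solution $u_k$ with
\[
\lambda^{\frac{N-2}2}\bigl(I_\lambda(u_k)-m_\lambda\bigr)=kc+o(1)\qquad\text{uniformly in }k,
\]
where $c>0$ is the least energy of a peak on $\R^N$ rising from the state $a$. That theorem does not need any information on the sign of $f$ in $(0,b)$, nor on $f'(0)$.

The proof is a linking argument. We place $k$ peaks, with variable amplitudes and positions, on top of the negative solution. The energy of this family drops by a fixed amount when two peaks meet or when one of them reaches $\partial\Omega$, so that the family is a relative cycle modulo $2$. We pair it with a set defined by one Pohozaev-type constraint and one barycenter constraint in each of $k$ fixed balls, and we show that on this set any additional peak has a fixed cost. These estimates are purely energetic, and their errors are exponentially small for each peak. This is what allows $k$ to be large without any knowledge of the linearized operator.

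Let us also say what is not proved here. We identify the energy of $u_k$, but we make no claim about its shape. We do not know whether the logarithm can be removed. Finally, if $F(a)=F(b)$ there are no peaks, and the question remains open for such balanced, non-odd nonlinearities.

We close with the related literature and the origin of our tools. Dancer and Yan \cite{DancerYan1} constructed sign changing solutions of mountain pass type, with a peak near the boundary, for Dirichlet problems with small diffusion. When the limit problem has a nondegenerate ground state, multi-peak solutions can be built by finite dimensional reduction; see \cite{WeiWinter} for Neumann problems and \cite{DancerYan2} for a Dirichlet problem of Ambrosetti--Prodi type. By that method Lin, Ni and Wei \cite{LinNiWei} obtained a count of the same order as ours for the Lin--Ni--Takagi Neumann problem, and Ao, Wei and Zeng \cite{AoWeiZeng} removed the logarithm. Without nondegeneracy, Byeon and Tanaka \cite{ByeonTanaka} found clusters with a fixed number of peaks for Schr\"odinger equations. The use of the Pohozaev functional and of a center of mass as coordinates appears there and in \cite{CJT}. The mod $2$ fundamental class of configurations of peaks goes back to Bahri and Coron \cite{BahriCoron}, and sliding radial barriers are used for the boundary layer in \cite{ClementSweers}. To make sure that the solutions change sign we combine invariant order intervals with Hopf's lemma, as in \cite{Bartsch} and, for odd nonlinearities, in \cite[Section 6]{BMPTW}.

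\section{The negative solution and a deformation lemma}\label{sec:negative}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded $C^2$--domain. Until the end of Section \ref{sec:nodal} we assume that, for some $a<0<b$:
\begin{itemize}
\item[(A1)] $f\in C^1(\R)$ and $f(a)=f(0)=f(b)=0$;
\item[(A2)] $f'(a)<0$ and $f<0$ in $(a,0)$;
\item[(A3)] $F(a)<F(b)$.
\end{itemize}
Set $\eps=\lambda^{-1/2}\le1$, $D=\eps^{-1}\Omega$, $\sigma=-a$, $m=b-a$, $g(s)=f(a+s)$ and $G(s)=\int_0^sg$. Through $v(x)=u(\eps x)-a$, the solutions of \eqref{eq:main} with values in $[a,b]$ correspond to the solutions of
\begin{equation}\label{eq:rescaled}
-\Delta v=g(v)\ \text{ in }D,\qquad v\in\cK:=\{v\in\sigma+H^1_0(D):\ 0\le v\le m\}.
\end{equation}
We give $\cK$ the $H^1$--topology, and we extend its elements by $\sigma$ outside $D$. We call $v\in\cK$ \emph{nodal} if $v-\sigma$ changes sign. Write
\[
e(v)=\tfrac12|\nabla v|^2-G(v),\qquad J_O(v)=\int_Oe(v)\quad\text{for }O\subset\R^N,\qquad J=J_{\R^N},
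\]
so that
\begin{equation}\label{eq:energies}
\lambda^{\frac{N-2}2}I_\lambda(u)=J_D(v)-F(a)|D|.
\end{equation}

We have $G<0$ in $(0,\sigma]$ and $G(m)>0$, so $g$ is positive somewhere between $\sigma$ and the first positive zero of $G$. Using also $g'(0)<0$, we fix numbers
\[
0<\eta<\sigma<\tau_0<\tau_1<\tau_2<\tau<m,\qquad \nu>0,\qquad 0<\gamma\le1
\]
such that
\begin{equation}\label{eq:constants}
g>0\ \text{ on }[\tau_0,\tau],\qquad -G(s)\ge\nu s^2\ \text{ on }[0,\tau],\qquad -g(s)\ge4\gamma^2s\ \text{ on }[0,\eta].
\end{equation}
Let $\cK_0=\{v\in\cK: v\le\tau\}$, and let $w\in\cK_0$ achieve
\[
E:=\min_{\cK_0}J_D .
\]
Testing with $\sigma(1-\dist(x,\partial D))^+$ we get $0\le E\le C\eps|D|$. Here and below, constants never depend on $\eps$. The first lemma says that $w$ is surrounded by an energy barrier of fixed height.

\begin{lemma}\label{lemma:barrier}
There is $r>0$ such that the following holds for small $\eps$.
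\begin{itemize}
\item[(i)] The function $w$ solves \eqref{eq:rescaled}, $w\le\sigma$, and $w(y)\le\eta/4$ whenever $B_r(y)\subset D$.
\item[(ii)] For each $L>0$ there is $\delta_1>0$, independent of $\eps$, with this property. Let $v\in\cK_0$ be $L$--Lipschitz. If $v(y)=\tau$ for some $y\in D$, or if $v(y)\ge\eta/2$ for some $y$ with $B_r(y)\subset D$, then $J_D(v)\ge E+\delta_1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use repeatedly the identity
\begin{equation}\label{eq:modular}
e(\max\{v_1,v_2\})+e(\min\{v_1,v_2\})=e(v_1)+e(v_2)\qquad\text{a.e.}
\end{equation}

\noindent 1) Minimize $J_{B_r}$ on $\mathcal M=\{z\in\tau+H^1_0(B_r):0\le z\le\tau\}$. The minimizers form a weakly compact set, so one of them, $\psi$, has the largest integral. By \eqref{eq:modular} the maximum of two minimizers is a minimizer, hence every minimizer lies below $\psi$. If $^*$ denotes Schwarz symmetrization, then $\tau-(\tau-\psi)^*$ is a minimizer with the same integral as $\psi$, and so it equals $\psi$. Thus $\psi$ is radial and nondecreasing in $|x|$, and therefore continuous on $\overline B_r$. Comparison with $\tau(|x|-r+1)^+$ gives
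\[
\nu\psi(0)^2|B_r|\le J_{B_r}(\psi)\le Cr^{N-1}\qquad\text{for }r\ge1.
\]
We fix $r$ so large that $\psi(0)\le\eta/4$, and $r_1\in(0,r)$ such that $\psi=\sigma$ on $\partial B_{r_1}$.
\smallbreak

\noindent 2) Call $x_0$ admissible if $B_{r_1}(x_0)\subset D$. For small $\eps$ these balls cover $D$, by the interior sphere condition. For admissible $x_0$, put $B=B_r(x_0)$ and $\psi_0=\psi(\cdot-x_0)$, extended by $\tau$. Then $\psi_0\ge\sigma$ outside $D$. So for $v\in\cK_0$ the function $\min\{v,\psi_0\}$ agrees with $v$ outside $B\cap D$ and belongs to $\cK_0$. By \eqref{eq:modular},
\begin{equation}\label{eq:comparison}
J_D(v)-E\ \ge\ J_D(v)-J_D(\min\{v,\psi_0\})\ =\ J_B(\max\{v,\psi_0\})-J_B(\psi_0).
\end{equation}
Taking $v=w$, we see that $\max\{w,\psi_0\}$ is a minimizer in $B$, so that $w\le\psi_0$. In particular $w\le\sigma<\tau$. Extend $G|_{[0,m]}$ as an even function. For $\xi\in C_c^\infty(D)$ and small $|t|$ we have $|w+t\xi|\in\cK_0$, hence $J_D(w+t\xi)\ge J_D(w)$. Thus $w$ solves \eqref{eq:rescaled} and is continuous. The choice $x_0=y$ completes the proof of (i).
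\smallbreak

\noindent 3) In the first case of (ii) take an admissible $x_0$ with $y\in B_{r_1}(x_0)$, and in the second case take $x_0=y$. Then $v(y)-\psi_0(y)\ge\min\{\tau-\sigma,\eta/4\}$. Since $v$ is $L$--Lipschitz and $\psi$ is uniformly continuous, $\int_B(v-\psi_0)^+\ge\vartheta$ for some $\vartheta=\vartheta(L)>0$. The infimum of $J_{B_r}$ on $\{z\in\mathcal M:\int_{B_r}(z-\psi)\ge\vartheta\}$ is achieved, and it exceeds $J_{B_r}(\psi)$ by the choice of $\psi$. Now (ii) follows from \eqref{eq:comparison}.
\end{proof}

Fix $\Lambda>0$ such that $s\mapsto g(s)+\Lambda s$ is increasing on $[0,m]$, and set $\|v\|^2=\int_D(|\nabla v|^2+\Lambda v^2)$. For $v\in\cK$, let $Kv$ be the solution of
\[
(-\Delta+\Lambda)Kv=g(v)+\Lambda v\ \text{ in }D,\qquad Kv=\sigma\ \text{ on }\partial D.
\]
Since $g$ vanishes at $0$, $\sigma$ and $m$, the maximum principle shows that $K$ maps $\cK$ into itself and preserves each of the conditions $v\le\sigma$ and $v\ge\sigma$. The map $K$ is continuous, and its fixed points are the solutions of \eqref{eq:rescaled}. By the $W^{2,q}$--estimates \cite[Theorems 9.11, 9.13 and 9.15]{GT}, the set $K(\cK)$ is relatively compact in $C^1(\overline D)$. Applying these estimates on balls of fixed radius, we also get
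\begin{equation}\label{eq:L0}
\|\nabla Kv\|_\infty\le L_0\qquad\text{for all }v\in\cK,
\end{equation}
with $L_0$ independent of $\eps$. In particular $w$ is $L_0$--Lipschitz. We define a continuous deformation of $\cK$ by
\[
h_{n+t}(v)=(1-t)K^nv+tK^{n+1}v,\qquad n=0,1,2,\dots,\quad t\in[0,1].
\]

\begin{lemma}\label{lemma:deformation}
We have $J_D(h_t(v))\le J_D(v)$ for all $t\ge0$ and $v\in\cK$. Suppose moreover that $c_-\le c_+<J_D(\sigma)$ and that \eqref{eq:rescaled} has no nodal solution with energy in $[c_-,c_+]$. Then there is an integer $n$ such that
\[
J_D(v)\le c_+\ \text{ and }\ h_n(v)\text{ nodal}\qquad\Longrightarrow\qquad J_D(h_n(v))<c_-.
\]
\end{lemma}

\begin{proof}
Let $d=Kv-v$. Since $G(s)+\Lambda s^2/2$ is convex on $[0,m]$, testing the equation for $Kv$ with $d$ gives
\begin{equation}\label{eq:descent}
J_D(v+td)\le J_D(v)-\bigl(t-\tfrac{t^2}2\bigr)\|d\|^2\qquad\text{for }t\in[0,1].
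\end{equation}
This proves the first assertion.

Let $\mathcal S$ be the set of nodal $v\in K(\cK)$ with $J_D(v)\in[c_-,c_+]$. We claim that $\|Kv-v\|\ge d_0>0$ on $\mathcal S$. Otherwise a sequence $v_j\in\mathcal S$ converges in $C^1(\overline D)$ to a solution $v$ with energy in $[c_-,c_+]$. By assumption $v$ is not nodal, and $v\not\equiv\sigma$. By the strong maximum principle and Hopf's lemma, $v-\sigma$ does not vanish in $D$ and its normal derivative does not vanish on $\partial D$. Hence $v_j$ is not nodal for large $j$, a contradiction.

If now $J_D(v)\le c_+$, $K^nv$ is nodal and $J_D(K^nv)\ge c_-$, then $Kv,\dots,K^nv$ all lie in $\mathcal S$. By \eqref{eq:descent} we get $(n-1)d_0^2\le2(c_+-c_-)$, which fails for large $n$.
\end{proof}

\section{Properties and localization of the limit functional}\label{sec:limit}

On $\cZ=\{z\in H^1(\R^N):0\le z\le m\}$ we consider
\begin{gather*}
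H(z)=\frac1N\int_{\R^N}|\nabla z|^2,\qquad P(z)=\int_{\R^N}G(z)-\frac{N-2}2H(z),\\
S(z)=\int_{\R^N}(z-\tau_1)^+ .
\end{gather*}
Thus $J=H-P$, and $P(z)=0$ is the Pohozaev identity. We need the following classical result.

\begin{proposition}\label{prop:groundstate}
The equation $-\Delta U=g(U)$ in $\R^N$ has a positive, radially nonincreasing solution $U\in\cZ\cap C^2(\R^N)$ such that $P(U)=0$ and
\[
c:=J(U)=H(U)=\min\{H(z):\ z\in\cZ\setminus\{0\},\ P(z)=0\}>0.
\]
\end{proposition}

This is proved in \cite{BL} for $N\ge3$ and in \cite{BGK} for $N=2$; see also \cite{JT} for the characterization of $c$. One applies these results to the odd function that equals $g$ on $[0,m]$ and vanishes on $[m,\infty)$. Their hypotheses hold because $g'(0)<0<G(m)$, and testing the equation with $(U-m)^+$ gives $U\le m$. Note that $\nabla U$ is bounded, and that $U(0)>\tau$ by \eqref{eq:constants} and $P(U)=0$.

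Fix $\phi\in C_c^\infty((\tau_0,\tau))$ with $0\le\phi\le1$ and $\phi=1$ on $[\tau_1,\tau_2]$. Fix also $t_0>0$ such that $s\mapsto s+t\phi(s)$ is increasing for $|t|\le t_0$.

\begin{lemma}\label{lemma:pohozaev}
There is $\kappa>0$ such that
\[
-P(z)\ge\kappa\,S(z)\bigl(c-H(z)\bigr)\qquad\text{for all }z\in\cZ\text{ with }H(z)<c.
\]
\end{lemma}

\begin{proof}
1) Let $N\ge3$. If $\int G(z)>0$, then $P(z(\cdot/t))=0$ for $t^2=\frac{N-2}2H(z)/\int G(z)$, and so $t^{N-2}H(z)\ge c$. Therefore, whatever the sign of $\int G(z)$,
\[
\int G(z)\le\frac{N-2}2H(z)\Bigl(\frac{H(z)}c\Bigr)^{\frac2{N-2}}.
\]
It follows that $-P(z)\ge C^{-1}H(z)(c-H(z))$. By Sobolev's inequality, $S(z)\le CH(z)^{N/(N-2)}\le CH(z)$, and we are done.
\smallbreak

\noindent 2) Let $N=2$, so that $P(z)=\int G(z)$. If $y\in\cZ$ and $P(y)>0$, then $P(ty)=0$ for some $t\in(0,1)$, by \eqref{eq:constants}. Hence
\begin{equation}\label{eq:planar}
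y\in\cZ,\quad H(y)\le c\qquad\Longrightarrow\qquad P(y)\le0.
\end{equation}
Let $\Sigma=\{\tau_1<z<\tau_2\}$. The embedding $W^{1,1}(\R^2)\subset L^2(\R^2)$, applied to the function $\min\{(z-\tau_1)^+,\tau_2-\tau_1\}$, gives
\[
|\{z\ge\tau_2\}|\le C\Bigl(\int_\Sigma|\nabla z|\Bigr)^2\le C|\Sigma|,\qquad\text{and so}\qquad S(z)\le C|\Sigma|.
\]
For $0\le t\le t_0$, the function $y=z+t\phi(z)\in\cZ$ satisfies
\[
H(y)\le H(z)+C_1t,\qquad P(y)\ge P(z)+t\,|\Sigma|\min_{[\tau_0,\tau]}g,
\]
where we may assume $C_1\ge c/t_0$. We conclude by taking $t=(c-H(z))/C_1$ and using \eqref{eq:planar}.
\end{proof}

Next we build a path through $U$, whose parameter will be the amplitude of a peak.

\begin{lemma}\label{lemma:path}
There are $\alpha,\beta,s_*>0$ such that the functions
\[
U_s(x)=\bigl(U+\alpha s\,\phi(U)\bigr)(e^{-s}x),\qquad|s|\le s_*,
\]
belong to $\cZ$ and satisfy $J(U_s)\le c-\beta s^2$ and $sP(U_s)\ge\beta s^2$.
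\end{lemma}

\begin{proof}
The functions $T(t)=\frac12\int|\nabla(U+t\phi(U))|^2$ and $V(t)=\int G(U+t\phi(U))$ are of class $C^2$ near $0$, and
\[
T(0)=\tfrac N2c,\qquad V(0)=\tfrac{N-2}2c,\qquad T'(0)=V'(0)=d:=\int g(U)\phi(U)>0.
\]
For $j(s)=J(U_s)=e^{(N-2)s}T(\alpha s)-e^{Ns}V(\alpha s)$ we find $j(0)=c$, $j'(0)=0$ and
\[
j''(0)=-N(N-2)c-4\alpha d+\alpha^2\bigl(T''(0)-V''(0)\bigr).
\]
This is negative if $\alpha>0$ is small. Moreover $P(U_s)=e^{Ns}V(\alpha s)-\frac{N-2}Ne^{(N-2)s}T(\alpha s)$ vanishes at $s=0$, with derivative $(N-2)c+2\alpha d/N>0$.
\end{proof}

The functions $U_s$ are positive and radial, with $\max U_s>\tau$. They tend to $0$ at infinity uniformly in $s$, and they depend continuously on $s$ in $H^1\cap L^\infty$. Increasing $L_0$ in \eqref{eq:L0}, we may assume that they are $L_0$--Lipschitz.

Fix $M\ge2/\kappa$ such that $M>S(U_s)$ for all $|s|\le s_*$. For continuous $z\in\cZ$ with compact support, define
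\[
A(z)=\max\bigl\{P(z)-(\tau-\max z)^+,\ S(z)-M\bigr\},\qquad X(z)=\int_{\R^N}x\,(z-\tau_1)^+\,dx.
\]
The constraint $A=0$ is a variant of $P=0$ that excludes $z=0$ and very wide functions. The latter matters for $N=2$, where $J$ is dilation invariant on $\{P=0\}$.

\begin{lemma}\label{lemma:concentration}
For each $L>0$ there are $\delta_2,\rho_0>0$ with the following property. Let $z\in\cZ$ be $L$--Lipschitz, with compact support and $A(z)=0$. Then $S(z)>0$ and $J(z)\ge c$. If in addition $X(z)=0$ and $z(y)\ge\eta/2$ for some $|y|>\rho_0$, then $J(z)\ge c+\delta_2$.
\end{lemma}

\begin{proof}
1) If $\max z\le\tau$, then $P(z)\le0$ and the first entry in the definition of $A(z)$ is negative, so that $S(z)=M$. Thus in every case
\[
P(z)\le0,\qquad 0<S(z)\le M,\qquad\text{and either }P(z)=0\text{ or }S(z)=M.
\]
In both alternatives Lemma \ref{lemma:pohozaev} gives $c-H(z)\le|P(z)|/2$. Hence
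\begin{equation}\label{eq:lower}
J(z)=H(z)+|P(z)|\ge c+\tfrac12|P(z)|.
\end{equation}

\noindent 2) We claim that, for suitable $\delta_2$ and $\rho_0$, the inequality $J(z)<c+\delta_2$ forces the set $\{z\ge\eta/2\}$ to have diameter at most $\rho_0$. If not, there are functions $z_n$ as in the statement with $J(z_n)\to c$, and points $y_n,y_n'\in\{z_n\ge\eta/2\}$ with $|y_n-y_n'|\to\infty$. By \eqref{eq:lower}, $P(z_n)\to0$ and $H(z_n)\to c$. Since $-G(s)\ge\nu s^2-C(s-\tau_1)^+$ on $[0,m]$ and $S(z_n)\le M$, the sequence is bounded in $H^1(\R^N)$. So we can choose $r_n\in[0,|y_n-y_n'|-2]$ such that the $H^1$--norm of $z_n$ on $\{r_n<|x-y_n|<r_n+2\}$ tends to $0$. The functions
\[
z_n^1=z_n\min\{1,(r_n+1-|x-y_n|)^+\},\qquad z_n^2=z_n\min\{1,(|x-y_n|-r_n-1)^+\}
\]
are $(L+m)$--Lipschitz, both have maximum at least $\eta/2$, and
\[
H(z_n^1)+H(z_n^2)\to c,\qquad P(z_n^1)+P(z_n^2)\to0.
\]
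Exchanging the two if necessary, we have $P(z_n^1)\ge-o(1)$. If $\max z_n^1\le\tau$, then $P(z_n^1)\le-\nu\int(z_n^1)^2$, which is bounded away from $0$ by the Lipschitz bound. Hence $\max z_n^1>\tau$ for large $n$, and so $S(z_n^1)$ is bounded away from $0$. Lemma \ref{lemma:pohozaev} now yields $H(z_n^1)\ge c-o(1)$, and therefore $H(z_n^2)\to0$. By the Gagliardo--Nirenberg inequality, $z_n^2\to0$ in $L^{2+4/N}(\R^N)$. This is impossible for uniformly Lipschitz functions with maximum at least $\eta/2$.
\smallbreak

\noindent 3) If $X(z)=0$, then the origin lies in the convex hull of $\{z\ge\tau_1\}\subset\{z\ge\eta/2\}$. Together with 2), this proves the last assertion.
\end{proof}

To pass from $D$ to $\R^N$ we use a cut-off whose cost is exponentially small. For $R$ with $e^{-\gamma R}\le1/2$, let
\[
\chi_R(x)=\frac{1-e^{-\gamma\,||x|-R|}}{1-e^{-\gamma R}}\quad\text{for }|x|\le2R,\qquad\chi_R(x)=1\quad\text{for }|x|\ge2R.
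\]
Then $0\le\chi_R\le1$, $\chi_R=0$ on $\partial B_R$, $|\nabla\chi_R|\le2$, and
\begin{equation}\label{eq:chi}
0\le|\nabla\chi_R|-\gamma(1-\chi_R)\le2e^{-\gamma R}\qquad\text{a.e.\ in }B_{2R}.
\end{equation}

\begin{lemma}\label{lemma:cutoff}
Let $v:B_{2R}\to[0,m]$ be $L$--Lipschitz, with $v\le\eta$ outside $B_\rho$, where $\rho\le R$. Then, with $C$ independent of $R$ and $v$,
\[
e(\chi_Rv)\le e(v)-\gamma^2(1-\chi_R)v^2+C(L,\rho)\,e^{-\gamma R}\qquad\text{a.e.\ in }B_{2R}.
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi_R$. In $B_\rho$ both $1-\chi$ and $|\nabla\chi|$ are $O(e^{-\gamma R})$, and the inequality follows. Outside $B_\rho$, by \eqref{eq:chi},
\[
\nabla(\chi v)=\chi\nabla v+(1-\chi)\gamma v\,\mathbf n+O(e^{-\gamma R})
\]
with a unit vector $\mathbf n$. By convexity,
\[
|\nabla(\chi v)|^2\le|\nabla v|^2+(1-\chi)\gamma^2v^2+Ce^{-\gamma R}.
\]
On the other hand, \eqref{eq:constants} gives $G(\chi v)-G(v)\ge2\gamma^2(1-\chi^2)v^2\ge2\gamma^2(1-\chi)v^2$.
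\end{proof}

\section{Nodal solutions}\label{sec:nodal}

Recall that $c$ is given by Proposition \ref{prop:groundstate}, and that
\[
m_\lambda=\min\{I_\lambda(u):\ u\in H^1_0(\Omega),\ a\le u\le0\}.
\]
Our main result reads as follows.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3), and let $\mu>0$. There exist $\theta>0$ and $\lambda_0>1$ such that, for every $\lambda\ge\lambda_0$ and every integer $k$ with
\[
1\le k\le\theta\,\frac{\lambda^{N/2}}{(\log\lambda)^N},
\]
problem \eqref{eq:main} has a nodal solution $u_k$ with $a\le u_k\le b$ and
\[
\Bigl|\lambda^{\frac{N-2}2}\bigl(I_\lambda(u_k)-m_\lambda\bigr)-kc\Bigr|\le\lambda^{-\mu}.
\]
These solutions are pairwise distinct.
\end{theorem}

The proof occupies the rest of this section. We first fix the constants. Let $L=L_0+2m$, and let $\delta_1,\delta_2,\rho_0$ be given by Lemmas \ref{lemma:barrier} and \ref{lemma:concentration} for the Lipschitz constant $L+2m$. Choose $\ell>0$ such that
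\begin{equation}\label{eq:ell}
U_s(x)<\eta\qquad\text{for }|x|\ge\ell,\ |s|\le s_*,
\end{equation}
and put $\rho=\max\{\rho_0,\ell\}+1$.

We assume that $D$ contains $k\ge1$ disjoint balls $B_{3R}(x_1),\dots,B_{3R}(x_k)$, and we set
\[
\omega=k\,e^{-\gamma R/5}.
\]
Throughout, $R$ is large and $\eps$ is small. The thresholds for $R$ and $\eps$, and the constants $C$ and $\delta$ below, depend only on $f$ and $\Omega$. In particular they do not depend on $k$.

Let $\cK_L$ be the set of $L$--Lipschitz functions in $\cK$. It is invariant under $h_t$, and on it $H^1$--convergence implies uniform convergence. Let $\chi=\prod_i\chi_R(\cdot-x_i)$. For $v\in\cK_L$ we split $\chi v$ into the $(L+2m)$--Lipschitz pieces
\[
z_0(v)=\chi v\,\mathbf 1_{\R^N\setminus\bigcup_iB_R(x_i)},\qquad z_i(v)=\chi_R\,v(x_i+\cdot)\,\mathbf 1_{B_R}\quad(1\le i\le k).
\]
We define the continuous map
\[
\Phi:\cK_L\to(\R\times\R^N)^k,\qquad\Phi(v)=\bigl(A(z_i(v)),X(z_i(v))\bigr)_{1\le i\le k}.
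\]
Finally, let $\cU$ be the relatively open set of those $v\in\cK_L$ such that
\[
v<\tau\ \text{ on }\overline D\setminus\bigcup_iB_\rho(x_i),\qquad v<\eta\ \text{ on }\bigcup_i\{\rho\le|x-x_i|\le2R\}.
\]
If $v\in\overline\cU$, then $z_0(v)\in\cK_0$, and Lemma \ref{lemma:cutoff} gives
\begin{equation}\label{eq:splitting}
J_D(v)\ge J_D(z_0(v))+\sum_{i=1}^kJ(z_i(v))+\gamma^2\int_D(1-\chi)v^2-CkR^Ne^{-\gamma R}.
\end{equation}

\begin{lemma}\label{lemma:below}
There is $\delta>0$ such that every $v\in\overline\cU$ with $\Phi(v)=0$ is nodal and satisfies
\[
J_D(v)\ge E+kc-\omega,\qquad\text{and}\qquad J_D(v)\ge E+kc-\omega+\delta\quad\text{if }v\notin\cU.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:concentration}, $S(z_i(v))>0$ and $J(z_i(v))\ge c$ for $i\ge1$. So $v>\tau_1>\sigma$ somewhere, while $v\le\eta<\sigma$ on the annuli, and $v$ is nodal. Since $J_D(z_0(v))\ge E$, the first inequality follows from \eqref{eq:splitting}.

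Let $v\notin\cU$. We show that one of the terms in \eqref{eq:splitting} gains a fixed amount. Suppose first that $v(y)=\tau$ at a point $y$ outside the balls $B_\rho(x_i)$. Then $y$ lies outside the balls $B_{2R}(x_i)$, so $z_0(v)(y)=\tau$, and $J_D(z_0(v))\ge E+\delta_1$ by Lemma \ref{lemma:barrier}.

Otherwise $v(y)=\eta$ at a point with $\rho\le|y-x_i|\le2R$ for some $i$, and there are three cases.
\begin{itemize}
\item[-] If $\chi(y)\le1/2$, then $(1-\chi)v^2\ge\eta^2/2$ at $y$. This function is nonnegative and uniformly Lipschitz, and $B_R(y)\subset D$, so its integral is bounded below by a positive constant.
\item[-] If $\chi(y)>1/2$ and $|y-x_i|<R$, then $z_i(v)(y-x_i)\ge\eta/2$. Since $\rho>\rho_0$, Lemma \ref{lemma:concentration} gives $J(z_i(v))\ge c+\delta_2$.
\item[-] If $\chi(y)>1/2$ and $|y-x_i|>R$, then $z_0(v)(y)\ge\eta/2$ and $B_r(y)\subset D$. Lemma \ref{lemma:barrier} gives $J_D(z_0(v))\ge E+\delta_1$.\qedhere
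\end{itemize}
\end{proof}

We now construct the family of $k$--peak functions. Let
\[
Y_s=\chi_{R/4}\,U_s\,\mathbf 1_{B_{R/4}},\qquad\hat w=z_0(w).
\]
These functions are $L$--Lipschitz. We have $0\le Y_s\le U_s$, and $Y_s\to U_s$ in $H^1\cap L^\infty$ as $R\to\infty$, uniformly for $|s|\le s_*$. Since $e(U_s)\ge0$ outside $B_\ell$, Lemmas \ref{lemma:path} and \ref{lemma:cutoff} give
\begin{equation}\label{eq:Y}
J(Y_s)\le c-\beta s^2+CR^Ne^{-\gamma R/4}.
\end{equation}
By Lemma \ref{lemma:barrier}(i) we have $w\in\cU$ and $J(z_i(w))\ge0$. So \eqref{eq:splitting} gives
\begin{equation}\label{eq:what}
J_D(\hat w)\le E+CkR^Ne^{-\gamma R}.
\end{equation}

Let $\widehat Q$ be the compact space of \emph{unordered} $k$--tuples $q=\{(s_j,y_j)\}_{j=1}^k\subset\R\times D$ such that
\[
|s_j|\le s_*,\qquad\dist(y_j,\partial D)\ge\ell,\qquad|y_i-y_j|\ge2\ell\quad\text{for }i\ne j.
\]
Let $Q$ be the subset where all these inequalities are strict. Permutations act freely on the ordered tuples, so $Q$ is a manifold of dimension $k(N+1)$, possibly nonorientable. Define
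\[
\Gamma(q)=\max\bigl\{\hat w,\ Y_{s_1}(\cdot-y_1),\dots,Y_{s_k}(\cdot-y_k)\bigr\}.
\]
By \eqref{eq:ell}, $\Gamma(q)=\sigma$ outside $D$. Hence $\Gamma:\widehat Q\to\cK_L$ is well defined and continuous.

\begin{lemma}\label{lemma:above}
After decreasing $\delta$ if necessary, we have
\[
J_D\circ\Gamma\le E+kc+\omega\ \text{ on }\widehat Q,\qquad J_D\circ\Gamma\le E+kc+\omega-\delta\ \text{ on }\widehat Q\setminus Q.
\]
\end{lemma}

\begin{proof}
Write $v_0=\hat w$ and $v_j=Y_{s_j}(\cdot-y_j)$. Let $\zeta(x)$ be the second largest of the numbers $v_0(x),\dots,v_k(x)$, counted with multiplicity; this is an $L$--Lipschitz function on $\R^N$. The balls $B_\ell(y_j)$ are disjoint, so at each point at most one of these numbers exceeds $\sigma$. By \eqref{eq:constants},
\[
e(\Gamma(q))-e(v_0)\le\sum_{j=1}^ke(v_j)-\nu\zeta^2\qquad\text{a.e.\ in }\R^N.
\]
The left-hand side vanishes outside $D$. Integrating and using \eqref{eq:Y} and \eqref{eq:what}, we obtain
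\[
J_D(\Gamma(q))\le E+kc+\omega-\beta\sum_{j=1}^ks_j^2-\nu\int_{\R^N}\zeta^2 .
\]
This proves the first inequality, and also the second one if $|s_j|=s_*$ for some $j$.

Let $t_1\in(0,\sigma)$ be half the minimum of $U_s(x)$ for $|x|=\ell$, $|s|\le s_*$. For large $R$ we have $Y_s\ge t_1$ on $\partial B_\ell$. If $|y_i-y_j|=2\ell$, then $\zeta\ge t_1$ at the midpoint of $y_i$ and $y_j$. If $\dist(y_j,\partial D)=\ell$, then $\zeta\ge t_1$ at a point of $\partial D$ nearest to $y_j$, because $v_0=\sigma$ there. In both cases the Lipschitz bound gives a positive lower bound for $\int\zeta^2$.
\end{proof}

We use the degree modulo $2$, denoted by $\deg_2$. It is defined for continuous maps from a $d$--dimensional manifold to $\R^d$ whose zero set is compact.

\begin{lemma}\label{lemma:degree}
On $Q_0=\{q\in Q:\Gamma(q)\in\cU\}$ the map $\Phi\circ\Gamma$ has a compact zero set, and $\deg_2(\Phi\circ\Gamma,Q_0,0)=1$.
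\end{lemma}

\begin{proof}
Let $q\in Q_0$ be a zero. For each $i$ we have $S(z_i(\Gamma(q)))>0$, so $\Gamma(q)>\tau_1$ at some point of $B_R(x_i)$. Since $\Gamma(q)\in\cU$, this point lies in $B_\rho(x_i)$. By \eqref{eq:ell}, each of the $k$ disjoint balls $B_{\rho+\ell}(x_i)$ then contains one of the $k$ points $y_j$. So $q$ has a unique labelling with
\[
y_i=x_i+\xi_i,\qquad|\xi_i|<\rho+\ell.
\]
Consider any $q$ of this form. The function $\hat w$ vanishes on $B_R(x_i)$, and $Y_{s_j}(\cdot-y_j)$ is supported in $B_R(x_j)$. Hence
\[
\Phi(\Gamma(q))=\bigl(\Psi_R(s_i,\xi_i)\bigr)_{1\le i\le k},\qquad\Psi_R(s,\xi):=(A,X)\bigl(\chi_RY_s(\cdot-\xi)\bigr).
\]
As $R\to\infty$, uniformly for $|s|\le s_*$ and $|\xi|\le\rho+\ell$,
\[
\Psi_R(s,\xi)\to\bigl(\max\{P(U_s),S(U_s)-M\},\ S(U_s)\,\xi\bigr).
\]
Recall that $0<S(U_s)<M$ and $sP(U_s)\ge\beta s^2$. So for large $R$ the first component of $\Psi_R$ has the sign of $s$ when $|s|=s_*$, and the second component has positive scalar product with $\xi$ when $|\xi|\ge1$. It follows that all zeros of $\Psi_R$ lie in $\mathcal B=(-s_*,s_*)\times B_1$, and that the linear homotopy from $\Psi_R$ to the identity does not vanish on $\partial\mathcal B$. Thus $\Psi_R$ has Brouwer degree $1$ on $\mathcal B$.

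Finally $\mathcal B^k$, seen as a subset of $Q$, is contained in $Q_0$, by \eqref{eq:ell}, the inequality $\rho\ge\ell+1$ and Lemma \ref{lemma:barrier}(i). The claim follows by excision and the product formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
1) Take
\[
R=\frac5\gamma\Bigl(\mu+\frac N2\Bigr)\log\lambda .
\]
The set $D$ contains a cube whose side is proportional to $\lambda^{1/2}$. So there is $\theta\in(0,1)$ such that, for large $\lambda$, it contains at least $\theta\lambda^{N/2}(\log\lambda)^{-N}$ disjoint balls of radius $3R$. For $k$ as in the statement we may therefore use the previous lemmas, with $\omega\le\lambda^{-\mu}$. Put $c_\pm=E+kc\pm\omega$. We have $E\le C\eps|D|$, $k\le CR^{-N}|D|$ and $J_D(\sigma)\ge\nu\sigma^2|D|$. Hence, for large $\lambda$ and uniformly in $k$,
\[
2\omega\le2\lambda^{-\mu}<\min\{\delta,c\},\qquad c_+<J_D(\sigma).
\]

\noindent 2) Suppose that \eqref{eq:rescaled} has no nodal solution with energy in $[c_-,c_+]$, and let $n$ be given by Lemma \ref{lemma:deformation}. Consider
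\begin{align*}
\mathcal O&=\{(t,q)\in[0,n]\times Q:\ h_t(\Gamma(q))\in\cU\},\\
Z&=\{(t,q)\in\mathcal O:\ \Phi(h_t(\Gamma(q)))=0\}.
\end{align*}
The set $\mathcal O$ is open in $[0,n]\times Q$, and we claim that $Z$ is compact. Let $(t,q)\in[0,n]\times\widehat Q$ be a limit of points of $Z$, and let $v=h_t(\Gamma(q))$. Then $v\in\overline\cU$ and $\Phi(v)=0$. By Lemmas \ref{lemma:below}, \ref{lemma:deformation} and \ref{lemma:above},
\begin{equation}\label{eq:window}
c_-\le J_D(v)\le J_D(\Gamma(q))\le c_+.
\end{equation}
Since $c_+-c_-<\delta$, Lemma \ref{lemma:below} shows that $v\in\cU$, and Lemma \ref{lemma:above} shows that $q\in Q$. Thus $(t,q)\in Z$, as claimed.

By homotopy invariance, the degree modulo $2$ of $\Phi\circ h_t\circ\Gamma$ on the slice $\{q:(t,q)\in\mathcal O\}$ does not depend on $t$. It equals $1$ by Lemma \ref{lemma:degree}. So $(n,q)\in Z$ for some $q$. The function $h_n(\Gamma(q))$ is then nodal, by Lemma \ref{lemma:below}, and it satisfies \eqref{eq:window}. This contradicts the choice of $n$.
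\smallbreak

\noindent 3) We have found a nodal solution $v_k$ of \eqref{eq:rescaled} with $|J_D(v_k)-E-kc|\le\lambda^{-\mu}$. Since $w\le\sigma$, the number $E$ is also the minimum of $J_D$ on $\{v\in\cK:v\le\sigma\}$. By \eqref{eq:energies}, the function $u_k=a+v_k(\cdot/\eps)$ has the required properties. Different values of $k$ give different energies, because $2\lambda^{-\mu}<c$.
\end{proof}

\section{Unbalanced bistable equations}\label{sec:bistable}

We return to the nonlinearities of the introduction.

\begin{corollary}\label{cor:bistable}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded $C^2$--domain. Let $f\in C^1(\R)$ have simple zeros $a<0<b$, with $sf(s)>0$ for $s\in(a,b)\setminus\{0\}$ and
\[
\int_a^bf(s)\,ds\ne0.
\]
Then there is $\theta>0$ such that, for all large $\lambda$, problem \eqref{eq:main} has at least $\theta\lambda^{N/2}(\log\lambda)^{-N}$ nodal solutions with pairwise different energies.
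\end{corollary}

\begin{proof}
The assumptions imply $f(0)=0$, $f'(a)<0$ and $f'(b)<0$. If the integral is positive, then $f$ satisfies (A1)--(A3). If it is negative, then $s\mapsto-f(-s)$ satisfies them with zeros $-b<0<-a$, and we replace $u$ by $-u$. In both cases we apply Theorem \ref{thm:main} and halve $\theta$.
\end{proof}

\begin{remark}
The corollary applies to $f(s)=s(s-a)(b-s)$ whenever $a+b\ne0$. After the substitution $u\mapsto\lambda^{1/(p-1)}u$, it also applies to
\[
-\Delta u=\lambda u-\alpha(u^+)^p+\beta(u^-)^p\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
for every $p>1$ and all positive $\alpha\ne\beta$. In these two families the excluded cases are exactly the odd ones, which are covered by \cite{Clark,Rabinowitz}. Therefore, for both models and all values of the parameters, the number of solutions tends to infinity as $\lambda\to\infty$.
\end{remark}

\end{document}
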